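\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\cal C}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ply}{ply}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\col}{col}
\newcommand{\bal}[2]{$#1\bullet^{#2}$}

\title{Strongly sublinear separators and geometric representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $d\ge 2$ and every graph $G$, we determine up to a polylogarithmic factor the smallest ply of a system of balls in $\RR^d$ whose intersection graph contains $G$. It follows that a subgraph-closed class has strongly sublinear separators if and only if, for each $\varepsilon>0$, its graphs can be represented by balls with ply $O(n^\varepsilon)$ in bounded dimension. We find the optimal exponent in each dimension. We also show that polynomial ply cannot be avoided by using comparable convex shapes, which answers a question of Dvo\v{r}\'ak, McCarty, and Norin.
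\end{abstract}

\section{Introduction}

Many separator theorems are proved by first representing the graph geometrically. This paper asks how much geometry can be recovered from the separators alone. We begin with the definitions.

Let $A$ and $B$ be sets covering the vertex set of an $n$-vertex graph $G$, with no edges between $A\setminus B$ and $B\setminus A$. If neither of these two differences has more than $2n/3$ elements, then $(A,B)$ is a \emph{balanced separator} of \emph{order} $|A\cap B|$. Following~\cite{dn}, for $c\ge 1$ and $0<\beta<1$, the graph $G$ has \emph{\bal{c}{\beta}-separators} when each $H\subseteq G$ admits a balanced separator whose order does not exceed $c|V(H)|^\beta$. A subgraph-closed class has \emph{strongly sublinear separators} if one choice of $c$ and $\beta$ works for all its members. Dvo\v{r}\'ak and Norin~\cite{dn} proved that these are exactly the classes of \emph{polynomial expansion}, that is, those whose minors of depth $r$ have edge density at most polynomial in $r$. The exponents in this equivalence were sharpened in~\cite{er,dnote}.

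A \emph{representation} of $G$ in $\RR^d$ assigns a set $\varphi(v)\subseteq\RR^d$ to each vertex so that the sets of adjacent vertices intersect. Other pairs of sets may intersect as well. Its \emph{ply} is the largest number of vertices whose sets have a point in common. Let $\ply_d(G)$ be the minimum ply of a representation of $G$ by closed balls in $\RR^d$. Koebe's circle packing theorem gives $\ply_2(G)\le 2$ for planar graphs, and thus the following result generalizes the planar separator theorem~\cite{lt}. Throughout, $d\ge 2$ is a fixed integer, $n\ge 2$ is the number of vertices of $G$, and logarithms are binary.

\begin{theorem}[Miller, Teng, Thurston, and Vavasis~\cite{mttv}]\label{thm-mttv}
Every graph $G$ has a balanced separator of order $O\bigl(\ply_d(G)^{1/d}n^{1-1/d}\bigr)$.
\end{theorem}

This theorem has been extended to many other kinds of sets, see e.g.~\cite{hq,dmn,ft}. Much less is known about the existence of representations. Koebe's theorem has no known counterpart in dimension three or more~\cite{bc}. Krauthgamer and Lee~\cite{kl} characterized the graphs of polynomial growth geometrically, and Dvo\v{r}\'ak, McCarty, and Norin~\cite{dmn} raised the problem of doing the same for a much wider family of graphs with strongly sublinear separators. We show that all graphs with such separators have representations of small ply, and we determine how small.

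\begin{theorem}\label{thm-exponent}
Fix $c\ge 1$ and $0<\beta<1$, and let
$$\gamma=\frac{\beta}{\beta+d(1-\beta)}.$$
If $G$ has \bal{c}{\beta}-separators, then $\ply_d(G)=O(n^\gamma\log^{6d+5}n)$. On the other hand, there are arbitrarily large graphs $G$ with \bal{4}{\beta}-separators and $\ply_d(G)=\Omega(n^\gamma)$.
\end{theorem}

Since $\gamma$ tends to zero with $d$, Theorems~\ref{thm-mttv} and~\ref{thm-exponent} add a geometric description to the equivalence of~\cite{dn}.

\begin{corollary}\label{cor-char}
The following are equivalent for a subgraph-closed class $\CC$.
\begin{itemize}
\item[(a)] $\CC$ has strongly sublinear separators.
\item[(b)] $\CC$ has polynomial expansion.
\item[(c)] For every $\varepsilon>0$, there is $d$ such that $\ply_d(G)=O(n^\varepsilon)$ for $G\in\CC$.
\item[(d)] For some $\varepsilon>0$ and some $d$, we have $\ply_d(G)=O(n^{1-\varepsilon})$ for $G\in\CC$.
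\end{itemize}
\end{corollary}

One could hope to make the ply in (c) constant by allowing more general sets. A \emph{shape} is a compact convex set with non-empty interior. For shapes $A$ and $B$, write $A\sqsubseteq_s B$ if every point of $B$ lies in a translate $A'$ of $A$ with $\vol(A'\cap B)\ge\vol(A)/s$. A representation by shapes is \emph{$s$-tame} if any two of them are comparable in $\sqsubseteq_s$. The \emph{strong coloring number} $\col_r(G)$ is the least $k$ for which $V(G)$ has a linear ordering $\prec$ with the following property: from each vertex $v$, at most $k$ vertices $x\preceq v$ can be reached by paths of length at most $r$ whose internal vertices all come after $v$.

Graphs with tame representations of bounded ply have polynomial strong coloring numbers, and hence strongly sublinear separators~\cite{dmn}. Question~6 of~\cite{dmn} asks whether, conversely, polynomial strong coloring numbers guarantee such a representation. Its authors expected a negative answer and proved it for axis-parallel boxes. We obtain it for all shapes, with a polynomial lower bound on the ply.

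\begin{theorem}\label{thm-tame}
For any $0<\beta<1$, $s\ge 1$ and $d$, there exist $\varepsilon>0$ and arbitrarily large graphs $G$ such that $\col_r(G)\le 3r^\beta$ for all $r\ge 1$, the graph $G$ has \bal{3}{\beta}-separators, and every $s$-tame representation of $G$ in $\RR^d$ has ply at least $n^\varepsilon$.
\end{theorem}

Theorem~\ref{thm-exponent} comes from an approximate min-max formula that holds for every graph. Let $q=d/(d-1)$. A \emph{cost function} on a graph $H$ is a function $f:V(H)\to\RR_0^+$. The \emph{cost} of a set $S$ is $f(S)=\sum_{v\in S}f(v)$, and $\|f\|_q=\bigl(\sum_v f(v)^q\bigr)^{1/q}$. Let $\sigma_d(G)$ be the least number such that every $H\subseteq G$ has, for every cost function $f$, a balanced separator $(A,B)$ with
$$f(A\cap B)\le\sigma_d(G)\,\|f\|_q.$$
For constant $f$, this is the inequality defining \bal{c}{1-1/d}-separators. Djidjev~\cite{djidjev} proved that $\sigma_2$ is bounded on planar graphs, and the usual proofs of Theorem~\ref{thm-mttv} give $\sigma_d(G)=O(\ply_d(G)^{1/d})$. Our main result says that this inequality is essentially the only obstruction to a representation in the same dimension.

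\begin{theorem}\label{thm-main}
Every graph $G$ satisfies
$$\Omega\bigl(\sigma_d(G)^d\bigr)\le\ply_d(G)\le O\bigl(\sigma_d(G)^d\log^{4d+5}n\bigr).$$
Furthermore, a representation attaining the upper bound can be found in randomized polynomial time.
\end{theorem}

In particular, given the contact graph of a sphere packing in $\RR^d$ but not the packing, we can represent it in $\RR^d$ with polylogarithmic ply. For $d=2$, we obtain an approximate form of Koebe's theorem whose only hypothesis is the conclusion of the planar separator theorem.

\begin{theorem}\label{thm-minor}
If every minor of $G$ has \bal{c}{1/2}-separators, then $\ply_2(G)=O(c^2\log^{15}n)$, with an absolute implicit constant.
\end{theorem}

We can take $c=O(\sqrt{g+1})$ for graphs of genus $g$ by~\cite{ght}, and $c=O(h\sqrt{\log n})$ for $K_h$-minor-free graphs by~\cite{prs}. The resulting factors $g$ and $h^2$ are optimal, since a cubic expander with $k$ vertices needs ply $\Omega(k)$ by Theorem~\ref{thm-mttv}.

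We do not determine the best power of the logarithm in Theorem~\ref{thm-main}. However, it has to grow linearly with $d$.

\begin{theorem}\label{thm-log}
There are arbitrarily large graphs $G$ with $\sigma_d(G)=O(1)$ and $\ply_d(G)=\Omega(\log^{d/2}n)$.
\end{theorem}

Two earlier results are close to the proof of Theorem~\ref{thm-main}. Lee~\cite{lee} showed that the vertices of a sphere packing graph can be given lengths for which the path metric has nearly $d$-dimensional growth; we go in the opposite direction. Feige~\cite{feige} showed how to map a metric of small growth to a line without crowding the points, and Vempala~\cite{vempala} extended this to higher dimension. Their results correspond to balls of equal radii, and we adapt Feige's counting argument. The new difficulty is the choice of the radii: to spread out some vertices we must enlarge others, which then need to be spread out themselves.

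Section~\ref{sec-prelim} collects known tools and gives the lower bound of Theorem~\ref{thm-main}. In Section~\ref{sec-radii} we choose the radii, and in Section~\ref{sec-centers} we choose the centers and finish the proof of that theorem. In Section~\ref{sec-costs}, we bound $\sigma_d$ in terms of ordinary separators. The constructions showing that our results are tight are in Section~\ref{sec-lower}.

\section{Separators, expanders and random partitions}\label{sec-prelim}

A graph $G$ has a balanced separator of order at most $\tw(G)+1$. Conversely, if $G$ has \bal{c}{\beta}-separators, then $\tw(H)\le 105c|V(H)|^\beta$ for all $H\subseteq G$, see~\cite{dn,dntw}.

By Kolesnik and Wormald~\cite{kw}, for every large even $k$ there is a cubic graph $F_k$ with $k$ vertices in which each set $A$ of size at most $k/2$ has at least $|A|/7$ neighbors outside of $A$. This implies $\tw(F_k)\ge k/24-1$, see~\cite{dn}. By Vizing's theorem, $E(F_k)$ is a union of four matchings.

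\begin{lemma}\label{lemma-cong}
Let $k$ be large and even, and let $F$ be obtained from $F_k$ by deleting at most $k/80$ edges. For $e\in E(F)$, let $P_e$ be a connected subgraph of a graph $Q$, such that $P_e$ meets $P_{e'}$ whenever $e$ and $e'$ share an end. If each vertex of $Q$ is in at most $L$ of these subgraphs, then $k\le 80L(\tw(Q)+1)$.
\end{lemma}
\begin{proof}
In an optimal tree decomposition of $Q$, replace each vertex $v$ by the ends of all edges $e$ with $v\in V(P_e)$. This gives a tree decomposition of $F$ without its isolated vertices, with bags of size at most $2L(\tw(Q)+1)$. On the other hand, $\tw(F)\ge k/24-1-k/80\ge k/40$.
\end{proof}

We need the following standard random partition of a metric space.

\begin{lemma}[\cite{bartal,ckr,frt}]\label{lemma-part}
There is $\lambda=\lambda(n)\ge 1$ with $\lambda=O(\log n)$ for which the following holds. Given a metric space with at most $n$ points and $t>0$, one can sample in polynomial time a partition into parts of diameter at most $t$, such that for every point $x$ and every $r>0$, the closed ball of radius $r$ around $x$ meets more than one part with probability at most $\lambda r/t$.
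\end{lemma}

For $\omega:V(G)\to\RR_0^+$ and distinct vertices $u$ and $v$, let $\dist_\omega(u,v)$ be the minimum of $\omega(V(P))$ over all paths $P$ from $u$ to $v$, and let $\dist_\omega(v,v)=0$. Note that both ends of the path are counted. If $\omega$ is positive, then this is a metric on each component of $G$.

A set $S$ \emph{$\eta$-splits} a graph $H$ if no component of $H-S$ has more than $(1-\eta)|V(H)|$ vertices.

\begin{lemma}\label{lemma-boost}
Let $a\ge 1$ and $0<\eta<1$. Suppose that for every $H\subseteq G$ with at least two vertices and every cost function $f$ with $\|f\|_q\le 1$, some set of cost at most $a$ $\eta$-splits $H$. Then $\sigma_d(G)\le a\lceil 1/\eta\rceil$.
\end{lemma}
\begin{proof}
The assumption holds trivially for one-vertex subgraphs. Given $H$ and $f$, apply it repeatedly to the component containing more than half of $V(H)$. After at most $\lceil 1/\eta\rceil$ steps there is no such component. The components can then be divided into two groups with at most $2|V(H)|/3$ vertices each.
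\end{proof}

The next lemma is extracted from Har-Peled's proof~\cite{hp} of Theorem~\ref{thm-mttv}. It is the source of all our lower bounds for balls.

\begin{lemma}\label{lemma-cutoff}
There is $0<\eta_d\le 1/2$ such that for every graph $G$ and every $X\subseteq V(G)$ with $|X|>1/\eta_d$, there exist functions $g,\rho:V(G)\to[0,1]$ satisfying
\begin{itemize}
\item[(i)] $\|\rho\|_d^d\le 4^d\ply_d(G)$,
\item[(ii)] $|g(u)-g(v)|\le\rho(u)+\rho(v)$ for every edge $uv$, and
\item[(iii)] $g=0$ on at least $\eta_d|X|$ vertices of $X$, and $g=1$ on at least $|X|/2$ of them.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $N$ so that a ball of radius $2$ can be covered by $N$ balls of radius $1/2$, and let $\eta_d=1/(2N)$. Take an optimal representation, with centers $z_v$ and radii $r_v$. A slight enlargement of the balls keeps the ply, so we can assume that the centers are distinct. Let $B(r)$ be the ball of radius $r$ around the origin. After translating and scaling, $B(1)$ is a smallest ball containing the centers of at least $\eta_d|X|$ vertices of $X$. Then $B(2)$ contains at most $N\eta_d|X|=|X|/2$ of these centers.

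Let $\hat g(z)=\min(1,\max(0,|z|-1))$ and $g(v)=\hat g(z_v)$, so that (iii) holds. Let $\rho(v)=\min(1,r_v)$ if the ball of $v$ meets $B(2)$, and $\rho(v)=0$ otherwise. On the ball of $v$, the function $\hat g$ differs from $g(v)$ by at most $\rho(v)$, which gives (ii). If $\rho(v)>0$, then the ball of $v$ contains a ball of radius $\rho(v)$ lying in $B(4)$. Comparing volumes gives (i).
\end{proof}

\begin{corollary}\label{cor-easy}
Every graph $G$ satisfies $\sigma_d(G)=O(\ply_d(G)^{1/d})$.
\end{corollary}
\begin{proof}
We use Lemma~\ref{lemma-boost}. Let $H\subseteq G$ and $\|f\|_q\le 1$. If $|V(H)|\le 1/\eta_d$, then we can delete all vertices. Otherwise, apply Lemma~\ref{lemma-cutoff} to $H$ with $X=V(H)$. For $0<\theta<1$, the set $\{v:|g(v)-\theta|\le\rho(v)\}$ $\eta_d$-splits $H$ by (ii) and (iii). For uniformly random $\theta$, its expected cost is at most $2\sum_v f(v)\rho(v)\le 8\ply_d(G)^{1/d}$ by H\"older's inequality.
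\end{proof}

\section{The radii of the balls}\label{sec-radii}

Throughout this section, let $\sigma=\sigma_d(G)$; note that $\sigma\ge 1$. Our aim is to give the vertices lengths so that the vertices of each single length form a set of $d$-dimensional growth. First, we break a prescribed set into small pieces.

\begin{lemma}\label{lemma-shatter}
For every $X\subseteq V(G)$, $m\ge 1$ and cost function $f$, there is a set $Z$ of cost $O\bigl(\sigma(|X|/m)^{1/d}\log n\bigr)\|f\|_q$ such that each component of $G-Z$ contains at most $m$ vertices of $X$.
\end{lemma}
\begin{proof}
Consider a subgraph $H$. As long as some component contains more than half of $X\cap V(H)$, delete the set $A\cap B$ for a cheapest balanced separator $(A,B)$ of this component. The component loses at least a third of its vertices in each step, so the total cost is $O(\sigma\log n)\|f|_{V(H)}\|_q$. Call this operation \emph{halving} $H$.

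We can assume that $|X|>m$. For $i=\lceil\log(|X|/m)\rceil-1,\ldots,0$ in turn, halve every current component with more than $2^im$ vertices of $X$. By induction, no such component remains after round $i$. In this round we halve at most $|X|/(2^im)$ disjoint graphs $H$, and H\"older's inequality gives
$$\sum_H\|f|_{V(H)}\|_q\le\left(\frac{|X|}{2^im}\right)^{1/d}\|f\|_q.$$
The claim follows by summing over $i$.
\end{proof}

Duality turns this into a spreading metric in the sense of~\cite{enrs}.

\begin{lemma}\label{lemma-spread}
For every $X\subseteq V(G)$ and $m\ge 1$, there is $\theta:V(G)\to[0,1]$ with $\|\theta\|_d^d=O(\sigma^d\log^dn)\,|X|/m$ such that
\begin{equation}\label{eq-spread}
\sum_{y\in X}\max\bigl(0,1-\dist_\theta(x,y)\bigr)\le m\qquad\text{for every $x\in X$.}
\end{equation}
In particular, for $x\in X$, at most $2m$ vertices $y\in X$ satisfy $\dist_\theta(x,y)\le 1/2$.
\end{lemma}
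\begin{proof}
Let $\Theta$ be the convex hull of the indicator vectors of the sets $Z$ that leave at most $m$ vertices of $X$ in each component. By the minimax theorem,
$$\min_{\theta\in\Theta}\|\theta\|_d=\max_{f\ge 0,\ \|f\|_q\le 1}\ \min_{\theta\in\Theta}\langle f,\theta\rangle,$$
and Lemma~\ref{lemma-shatter} bounds the right-hand side. Let $\theta$ attain the minimum, and let $Z$ be a random set as above with $\Pr[v\in Z]=\theta(v)$ for all $v$. For $y\ne x$, a shortest path from $x$ to $y$ avoids $Z$ with probability at least $1-\dist_\theta(x,y)$. At most $m-1$ vertices of $X\setminus\{x\}$ share a component of $G-Z$ with $x$, and taking expectations gives (\ref{eq-spread}).
\end{proof}

We now apply Lemma~\ref{lemma-spread} to the vertices that were lengthened by its previous applications. This process stops, because the total volume of the newly introduced lengths decreases geometrically. It also never undoes earlier work, because distances only grow.

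\begin{lemma}\label{lemma-radii}
There exist $L=O(\sigma^d\log^{d+2}n)$ and a function $\omega:V(G)\to[1,n]$ whose values are powers of two, such that for every vertex $x$ and every $R\ge 1$,
$$\bigl|\{y:\omega(y)=\omega(x),\ \dist_\omega(x,y)\le R\,\omega(x)\}\bigr|\le LR^d.$$
\end{lemma}
\begin{proof}
Let $K\ge 1$ be a parameter. We construct functions $\omega_0,\omega_1,\ldots$ with values in $\{0\}\cup\{2^j:j\in\mathbf{Z}\}$, starting with $\omega_0\equiv 1$. Given $\omega_i$, consider each of its values $w\ge 1$ and each power of two $R$ with $1\le R\le n$. Let $\theta_{w,R}$ be obtained from Lemma~\ref{lemma-spread} with $X=\omega_i^{-1}(w)$ and $m=KR^d$. Let $\omega_{i+1}$ be the pointwise maximum of the functions $2Rw\,\theta_{w,R}$ (zero if there are none), with positive values rounded up to powers of two. For these $w$ and $R$, and for every $x\in\omega_i^{-1}(w)$, we have
\begin{equation}\label{eq-step}
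\bigl|\{y\in\omega_i^{-1}(w):\dist_{\omega_{i+1}}(x,y)\le Rw\}\bigr|\le 2KR^d.
\end{equation}
This holds trivially for $R>n$ as well. Moreover,
$$\|\omega_{i+1}\|_d^d\le\sum_{w,R}(4Rw)^d\cdot O(\sigma^d\log^dn)\frac{|\omega_i^{-1}(w)|}{KR^d}
\le\frac{O(\sigma^d\log^{d+1}n)}{K}\,\|\omega_i\|_d^d.$$
Hence, we can choose $K=O(\sigma^d\log^{d+1}n)$ so that for all $i$,
\begin{equation}\label{eq-half}
\|\omega_{i+1}\|_d^d\le\tfrac12\|\omega_i\|_d^d.
\end{equation}

Let $I=\lfloor\log n\rfloor+1$ and $\omega=\max(\omega_0,\ldots,\omega_I)$. Since $\|\omega_0\|_d^d=n$, we have $1\le\omega\le n$ and $\omega_I<1$. Consequently, each vertex $y$ satisfies $\omega(y)=\omega_i(y)$ for some $i<I$.

Let $Y$ be the set from the statement, and let $w=\omega(x)$. Fix $i<I$. Since $\omega_{i+1}\le\omega$, any two vertices of $Y$ are at distance at most $2Rw$ with respect to $\omega_{i+1}$. Using (\ref{eq-step}) with a power of two between $2R$ and $4R$, we get $|Y\cap\omega_i^{-1}(w)|\le 2K(4R)^d$. Thus, the claim holds with $L=2\cdot 4^dKI$.
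\end{proof}

\section{The centers of the balls}\label{sec-centers}

The centers are given by a random Lipschitz map. We only need to keep the balls of equal radii apart, since there are few distinct radii.

\begin{lemma}\label{lemma-centers}
Let $G$ be connected, and suppose that $\omega$ and $L$ satisfy the conclusion of Lemma~\ref{lemma-radii}. Then $\ply_d(G)=O(L\log^{3d+3}n)$.
\end{lemma}
\begin{proof}
We write $\dist$ for $\dist_\omega$. The distances between distinct vertices lie between $2$ and $n^2$. For each power of two $t$ with $1\le t\le n^2$, sample $O(\log n)$ independent partitions from Lemma~\ref{lemma-part}. By the union bound, we can fix the outcomes so that for all $t$ and $v$, some part at scale $t$ contains the ball of radius $t/(2\lambda)$ around $v$.

We treat parts of different partitions as distinct. For a part $P$ at scale $t$, let $\delta_P(v)=\min\bigl(t,\dist(v,V(G)\setminus P)\bigr)$. This function is $1$-Lipschitz and vanishes outside of $P$. Choose vectors $\xi_P\in[0,1]^d$ independently and uniformly at random, and let
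$$\psi(v)=\sum_P\delta_P(v)\,\xi_P.$$
There are $O(\log^2n)$ partitions, and at most two parts of each of them contribute to $\psi(u)-\psi(v)$. Hence, $|\psi(u)-\psi(v)|\le\Lambda\dist(u,v)$ for a number $\Lambda=O(\log^2n)$ that does not depend on the vectors $\xi_P$. Assign to $v$ the ball with center $\psi(v)$ and radius $\Lambda\omega(v)$. For an edge $uv$, we have $\dist(u,v)\le\omega(u)+\omega(v)$, so this is a representation of $G$.

Let $k=\lceil\log(2n)\rceil$. Consider a sequence $v_0,\ldots,v_k$ of distinct vertices with a common value $w$ of $\omega$. Call it \emph{crowded} if $|\psi(v_j)-\psi(v_0)|\le 2\Lambda w$ for all $j$. For $j\ge 1$, let $D_j=\dist(v_j,\{v_0,\ldots,v_{j-1}\})$, and let $t$ be the power of two with $D_j/2\le t<D_j$. Some part $P$ at scale $t$ satisfies $\delta_P(v_j)\ge t/(2\lambda)\ge D_j/(4\lambda)$. This part contains none of $v_0,\ldots,v_{j-1}$, and thus their images do not depend on $\xi_P$. Given all the other vectors, the condition on $\psi(v_j)$ restricts $\xi_P$ to a cube with side $16\lambda\Lambda w/D_j$. Therefore,
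$$\Pr[v_0,\ldots,v_k\text{ is crowded}]\le\prod_{j=1}^k\left(\frac{16\lambda\Lambda w}{D_j}\right)^d.$$

Let $\omega(x)=w$. For $R\ge 1$, the vertices $y\in\omega^{-1}(w)$ with $Rw<\dist(x,y)\le 2Rw$ contribute at most $2^dL$ to the sum of $(w/\dist(x,y))^d$. Summing over powers of two $R$, we get
$$\sum_{y\in\omega^{-1}(w)\setminus\{x\}}\left(\frac{16\lambda\Lambda w}{\dist(x,y)}\right)^d\le M,\qquad\text{where $M=O(L\log^{3d+1}n)$.}$$
Hence, for fixed $v_0,\ldots,v_{j-1}$, the sum of the $j$-th factor of the product over all choices of $v_j$ is at most $jM$. Summing over $v_k,\ldots,v_0$ in this order shows that the expected number of crowded sequences is at most $nk!M^k$. With probability at least $1/2$, there are at most $2nk!M^k\le(2kM)^k$ of them.

Suppose that this is the case. Consider a vertex $v$ with $\omega(v)=w$, and let $p$ be the number of vertices of $\omega^{-1}(w)$ whose images are within distance $2\Lambda w$ of $\psi(v)$. If $p>k$, then at least $(p-k)^k$ crowded sequences start with $v$. We conclude that $p\le k+2kM$. Thus, no point lies in more than $k+2kM$ balls of the same radius. There are at most $1+\log n$ radii, so the ply is $O(M\log^2n)$.
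\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bound is Corollary~\ref{cor-easy}. For the upper bound, we represent the components of $G$ far from each other, using Lemmas~\ref{lemma-radii} and~\ref{lemma-centers}.

It remains to discuss the algorithm. Since $\dist_\theta(x,y)$ is concave in $\theta$, the constraints (\ref{eq-spread}) are convex, and they can be separated by shortest path computations. They are also preserved when $\theta$ is rounded up. Hence, the ellipsoid method finds a feasible $\theta$ for which $\|\theta\|_d^d$ exceeds the minimum by at most $1$. This is enough for Lemma~\ref{lemma-spread} when $|X|>m$, and otherwise we take $\theta=0$. In Lemma~\ref{lemma-radii}, we try $K=1,2,4,\ldots$ until (\ref{eq-half}) holds for all $i<I$, so $\sigma_d(G)$ need not be known. In Lemma~\ref{lemma-centers}, sampling each coordinate of $\xi_P$ with $O(\log n)$ bits changes $M$ only by a constant factor. Both random choices in that lemma can be checked, and repeated if they fail.
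\end{proof}

\section{Costs in graphs with strongly sublinear separators}\label{sec-costs}

In this section, we bound $\sigma_d(G)$ using only separators without costs. A graph that cannot be split cheaply carries a flow of small congestion, as shown by Leighton and Rao~\cite{lr}. We prove the form of this fact that we need. Let $\eta_0=1/1000$.

\begin{lemma}\label{lemma-paths}
Let $H$ be a graph with $2\le|V(H)|\le n$, let $f$ be a cost function, and let $a>0$. Suppose that no set of cost at most $a$ $\eta_0$-splits $H$. Then for every graph $F$, there exist random vertices $x_i$ of $H$ for $i\in V(F)$, and random subgraphs $P_e$ for $e=ij\in E(F)$, each of them either empty or a path from $x_i$ to $x_j$, such that
\begin{itemize}
\item[(i)] $P_e$ is empty with probability at most $2\eta_0$,
\item[(ii)] $\Pr[v\in V(P_e)]\le 2\lambda f(v)/a$ for every $v\in V(H)$, and
\item[(iii)] the subgraphs assigned to the edges of any matching are independent.
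\end{itemize}
\end{lemma}
\begin{proof}
A \emph{routing} consists of a set $Y\subseteq V(H)$ with $|Y|>(1-\eta_0)|V(H)|$ and a path in $H$ from $x$ to $y$ for all $x,y\in Y$. Its \emph{load} $\pi(v)$ is the probability that independent uniformly random vertices $x,y\in V(H)$ both belong to $Y$ and their path contains $v$. We claim that some convex combination of loads is at most $2\lambda f/a$ pointwise. By the separation theorem and continuity, it suffices to find, for every positive function $\omega$, a routing with $\langle\omega,\pi\rangle\le t$, where $t=2\lambda\langle\omega,f\rangle/a$. Note that $t>0$, since $f(V(H))>a$.

Apply Lemma~\ref{lemma-part} to $\dist_\omega$ on each component of $H$. Let $S$ consist of the vertices $v$ that have a neighbor $u$ in another part with $\omega(u)\le\omega(v)$. Such a neighbor is at distance at most $2\omega(v)$, so $\Pr[v\in S]\le 2\lambda\omega(v)/t$ and the expected cost of $S$ is at most $a$. Each component of $H-S$ lies in one part. Hence, for some outcome, there is a part $Y$ with more than $(1-\eta_0)|V(H)|$ vertices. It has at least two vertices and diameter at most $t$. Thus, the shortest paths between its vertices, including the trivial ones, have $\omega$-weight at most $t$. They form the required routing.

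Now choose the vertices $x_i$ independently and uniformly. For each edge $e=ij$, sample an independent routing from the convex combination. Let $P_e$ be its path from $x_i$ to $x_j$ if both vertices are in its set $Y$, and let $P_e$ be empty otherwise.
\end{proof}

We apply this to $F=F_k$ and compare the union of the paths with the separators that $G$ is assumed to have.

\begin{lemma}\label{lemma-sigma}
If $G$ has \bal{c}{\beta}-separators for fixed $c$ and $\beta$, and $\gamma$ is as in Theorem~\ref{thm-exponent}, then $\sigma_d(G)^d=O(n^\gamma\log^{2d}n)$.
\end{lemma}
\begin{proof}
Let $k$ be large and even. Suppose that for some $H\subseteq G$ with at least two vertices and some $f$ with $\|f\|_q\le 1$, no set of cost at most $2k^{1/d}$ $\eta_0$-splits $H$. By Lemma~\ref{lemma-boost}, it suffices to deduce that $k=O(n^\gamma\log^{2d}n)$.

Let $a=k^{1/d}$ and $f'=\min(f,a/k)$. If $f'(S)\le a$, then $f$ and $f'$ differ on at most $k$ vertices of $S$. By H\"older's inequality, these have total $f$-cost at most $k^{1/d}$, and thus $f(S)\le 2a$. Hence, Lemma~\ref{lemma-paths} applies to $H$, $f'$, $a$ and $F_k$. Let $Q$ be the union of the resulting paths. Each of the following events has probability at least $3/4$.
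\begin{itemize}
\item At most $k/80$ of the subgraphs $P_e$ are empty. Indeed, the expected number is at most $3\eta_0k$.
\item Every vertex is in $O(\log n)$ of the paths. Indeed, $\Pr[v\in V(P_e)]\le 2\lambda/k$, and we can apply the Chernoff bound to each vertex and each of the four matchings.
\item $|V(Q)|=O(k^{1-1/d}n^{1/d}\log n)$. Indeed, the expectation is at most $3k\lambda f(V(H))/a$, and $f(V(H))\le n^{1/d}$.
\end{itemize}
Fix an outcome in which all three occur. By Lemma~\ref{lemma-cong} and since $\tw(Q)\le 105c|V(Q)|^\beta$,
$$k=O\Bigl(\bigl(k^{1-1/d}n^{1/d}\log n\bigr)^\beta\log n\Bigr).$$
Therefore, $k^{1-\beta+\beta/d}=O(n^{\beta/d}\log^2n)$. The claim follows, as $1-\beta+\beta/d\ge 1/d$.
\end{proof}

Together with Theorem~\ref{thm-main}, this gives the upper bound of Theorem~\ref{thm-exponent}. When $d=2$, we can instead count the pairs of intersecting paths, an idea due to Biswal, Lee, and Rao~\cite{blr}.

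\begin{proof}[Proof of Theorem~\ref{thm-minor}]
By Theorem~\ref{thm-main}, it suffices to show that $\sigma_2(G)=O(c\log n)$. Let $k$ be large and even, and let $a=100\lambda\sqrt k$. Suppose that the assumption of Lemma~\ref{lemma-paths} holds for some $H\subseteq G$ and some $f$ with $\|f\|_2\le 1$. By Lemma~\ref{lemma-boost}, we only need to deduce that $k=O(c^2)$.

Apply Lemma~\ref{lemma-paths} to $F_k$. The paths of two disjoint edges meet with probability at most $\sum_v(2\lambda f(v)/a)^2\le 1/(2500k)$, so the expected number of such intersecting pairs is less than $k/1000$. Hence, for some outcome, we can delete at most $k/80$ edges of $F_k$ so that all remaining paths are non-empty and the paths of disjoint edges are disjoint. Each remaining path meets at most five of them, itself included.

We divide the union of these paths into at most $k$ connected parts. Start with their ends as one-vertex parts, and process the four matchings in turn. Traverse each path of the current matching, adding every unassigned vertex to the part of its predecessor. While a matching is processed, a part grows only along paths that it met before. Thus, the number of paths that it meets grows at most five times, and in the end it is at most $5^5$. Contracting the parts gives a minor $Q$ of $G$ with at most $k$ vertices. By Lemma~\ref{lemma-cong}, $k\le 80\cdot 5^5(105c\sqrt k+1)$, as required.
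\end{proof}

\section{Graphs that need large ply}\label{sec-lower}

The first two constructions join pairs of vertices by many long paths. Such paths barely affect the separators, but they force the sets of their ends to be close. This effect was used in~\cite{dmn} for the strong product of a star and a path.

\begin{proof}[Proof of Theorem~\ref{thm-exponent}]
Only the lower bound remains. Let $k$ be large and even, and let $\ell=\lceil k^{(1-\beta)/\beta}\rceil$. Obtain $G$ from $F_k$ by replacing each edge with $\ell^{d-1}$ paths, each with $\ell$ internal vertices. Then $n=\Theta(k\ell^d)=\Theta(k^{1/\gamma})$.

A subgraph $H$ with $h$ vertices contains at most $h/\ell$ of these paths entirely. Deleting their ends leaves a forest, and the number of the ends is at most $\min(k,2h/\ell)\le k^{1-\beta}(2h/\ell)^\beta\le 2h^\beta$. Hence, $\tw(H)+1\le 4h^\beta$, and $G$ has \bal{4}{\beta}-separators.

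Apply Lemma~\ref{lemma-cutoff} with $X=V(F_k)$. For $0<\theta<1$, the set $\{i\in X:g(i)\le\theta\}$ has between $\eta_dk$ and $k/2$ elements, so at least $\eta_dk/7$ edges of $F_k$ leave it. We integrate over $\theta$, average (ii) over the paths replacing each edge, and use H\"older's inequality. Since $(\ell^d)^{1/q}=\ell^{d-1}$, this gives
$$\frac{\eta_dk}{7}\le\sum_{ij\in E(F_k)}|g(i)-g(j)|\le 3\sum_{v\in X}\rho(v)+\frac{2}{\ell^{d-1}}\sum_{v\notin X}\rho(v)=O\bigl(k^{1/q}\|\rho\|_d\bigr).$$
By (i), $\ply_d(G)=\Omega(k)=\Omega(n^\gamma)$.
\end{proof}

A general shape can accommodate many long paths by being thin in all directions but one. We nest $d+1$ such constructions so that each of them uses up a new direction.

\begin{proof}[Proof of Theorem~\ref{thm-tame}]
Implicit constants in this proof depend on $d$, $s$ and $\beta$. Let $m=d+1$, and let $t$ be a large integer. Let $\ell_0=t$, and for $i\ge 1$, let
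$$k_i=\ell_{i-1}^{2d+2}\qquad\text{and}\qquad\ell_i=k_i^{\lceil 2/\beta\rceil}.$$
Let $T$ be the rooted tree of all sequences $(z_1,\ldots,z_j)$ with $0\le j\le m+1$ and $z_i\in\{1,\ldots,k_i\}$, where the parent of a sequence is obtained by removing its last term. Whenever two leaves differ only in the $i$-th term, where $i\le m$, join them by a new path of length $\ell_i$, called an \emph{$i$-link}. The resulting graph $G$ has $t^{O(1)}$ vertices.

Order the vertices of $T$ by non-decreasing depth, and put the internal vertices of the links last. We count the vertices reachable from a vertex $v$ as in the definition of $\col_r$. If $v$ is inside a link, there are at most three. Suppose that $v\in V(T)$ has depth $j$. Let $i\in\{1,\ldots,m\}$ be the largest index with $\ell_i\le r$, and let $i=0$ if there is none. The paths in question use only links of index at most $i$, and do not visit depths less than $j$ before their last step. Hence, each reachable vertex has depth $j$ or $j-1$, and it can differ from $v$ or from the parent of $v$ only in the first $i$ terms. There are at most $2k_1\cdots k_i\le 2r^\beta$ such vertices, since $k_1\cdots k_i\le k_i^2\le\ell_i^\beta$ for $i\ge 1$. Therefore, $\col_r(G)\le 3r^\beta$. Eliminating the vertices of a subgraph $H$ in the reverse order shows that $\tw(H)+1\le 3|V(H)|^\beta$, and thus $G$ has \bal{3}{\beta}-separators.

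Suppose for a contradiction that $\varphi$ is an $s$-tame representation of $G$ with ply at most $t$. We compare vertices by the volumes of their shapes, breaking ties arbitrarily. By Lemmas~14 and~15 of~\cite{dmn}, there is $s'\ge 1$ depending only on $s$ and $d$ such that if $u$ is smaller than $v$, then $\varphi(u)\sqsubseteq_{s'}\varphi(v)$ and $s'\varphi(v)$ contains a translate of $\varphi(u)$. Let $\|\cdot\|_v$ be the norm with unit ball $\varphi(v)-\varphi(v)$. We use three facts, in which $R\ge 1$.
\begin{itemize}
\item[(A)] If $u$ is not larger than $v$, then $\|\cdot\|_v\le s'\|\cdot\|_u$. In particular, $\varphi(u)$ has diameter at most $s'$ in $\|\cdot\|_v$.
\item[(B)] Only $O(tR^d)$ vertices larger than $v$ have their shape within $\|\cdot\|_v$-distance $R$ of $\varphi(v)$.
\item[(C)] Among any paths of length at most $R$ that start in $v$ and are otherwise disjoint, only $O(tR^d)$ contain a vertex larger than $v$.
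\end{itemize}
Fact (A) is immediate. Each shape counted in (B) has a subset of volume at least $\vol(\varphi(v))/s'$ inside a fixed $\|\cdot\|_v$-ball of radius $R+2$, and this ball has volume $O(R^d\vol(\varphi(v)))$. This proves (B). For (C), apply (B) to the first larger vertex on each path, whose shape is within distance $s'R$ of $\varphi(v)$ by (A).

Let $a_0$ be the root of $T$, and call all its children \emph{good}. For $i=1,\ldots,m$, we proceed as follows, given that at least half of the $k_i$ children of $a_{i-1}$ are good. Let $a_i$ be the smallest good child of $a_{i-1}$. By (B), there is another good child $b_i$ such that
\begin{equation}\label{eq-far}
\text{the $\|\cdot\|_{a_i}$-distance between $\varphi(a_i)$ and $\varphi(b_i)$ exceeds $\ell_{i-1}^2$.}
\end{equation}
For a leaf $u$ below $a_i$, let $u^i$ be the leaf below $b_i$ joined to $u$ by an $i$-link. Let $Q_i(u)$ be the path that descends from $a_i$ to $u$, follows this link, and ascends from $u^i$ to a child of $b_i$. A child of $a_i$ is \emph{good} if, for every leaf $u$ in its subtree, $Q_i(u)$ contains no vertex larger than $a_i$. Paths $Q_i(u)$ through distinct children of $a_i$ share only $a_i$. By (C), all but $O(t\ell_i^d)$ of the $k_{i+1}$ children of $a_i$ are good, and the construction can continue. Note that $a_1,\ldots,a_m$ is a decreasing sequence.

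The children of $a_m$ are leaves. For each $i$, apply (C) to the paths that go from $a_m$ to a child $u$ and continue along the link to $u^i$. This shows that we can fix a good child $u$ of $a_m$ such that none of the links from $u$ to $u^1,\ldots,u^m$ contains a vertex larger than $a_m$. Choose points $y\in\varphi(u)$ and $y_i\in\varphi(u^i)$, and let $e_i=y_i-y$. For $1\le i,j\le m$, we estimate $\|e_i\|_{a_j}$ using (A).
\begin{itemize}
\item Following the link from $u$ to $u^i$ gives $\|e_i\|_{a_j}=O(\ell_i)$, since no vertex of the link is larger than $a_j$.
\item If $j<i$, then $\|e_i\|_{a_j}=O(1)$. Indeed, both $a_i$ and $b_i$ are good, so no vertex of the path from $u$ to $u^i$ in $T$ is larger than $a_{i-1}$.
\item $\|e_i\|_{a_i}\ge\ell_{i-1}^2-O(1)$. Indeed, no vertex of $Q_i(u)$ is larger than $a_i$. Thus, $y$ is within distance $O(1)$ of $\varphi(a_i)$ and $y_i$ is within distance $O(1)$ of $\varphi(b_i)$, and (\ref{eq-far}) applies.
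\end{itemize}
Since $m>d$, the vectors $e_1,\ldots,e_m$ are linearly dependent. Hence, for some $j$, we have $e_j=\sum_{i\ne j}\alpha_ie_i$ with all $|\alpha_i|\le 1$. Taking the norm $\|\cdot\|_{a_j}$ gives $\ell_{j-1}^2=O(\ell_{j-1})$, which is false for large $t$. Therefore, the ply exceeds $t=n^{\Omega(1)}$.
\end{proof}

The last example is a subdivided hypercube.

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Let $k$ be large and let $\ell=\lceil 2^{k/(d-1)}/k\rceil$, so that $(k\ell)^{d-1}=\Theta(2^k)$. Obtain $G$ from the hypercube on $X=\{0,1\}^k$ by replacing each edge with a path with $\ell$ internal vertices. Then $n=\Theta(2^kk\ell)=\Theta((k\ell)^d)$ and $\log n=\Theta(k)$.

Apply Lemma~\ref{lemma-cutoff} to $X$. By (iii), the variance of $g$ on $X$ is $\Omega(1)$. The smallest positive Laplacian eigenvalue of the hypercube is $2$, and thus the average of $(g(x)-g(y))^2$ over its edges $xy$ is $\Omega(1/k)$. By the power mean inequality and (ii),
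$$\Omega\bigl(2^kk^{1-d/2}\bigr)\le\sum_{xy}|g(x)-g(y)|^d\le O\Bigl(k\sum_{v\in X}\rho(v)^d+\ell^{d-1}\sum_{v\notin X}\rho(v)^d\Bigr).$$
Since $k\le\ell^{d-1}$, (i) gives $\ply_d(G)=\Omega(2^kk^{1-d/2}\ell^{1-d})=\Omega(k^{d/2})$.

To bound $\sigma_d(G)$, we use Lemma~\ref{lemma-boost} with $\eta=1/40$. Let $H\subseteq G$ and $\|f\|_q\le 1$, and extend $f$ by zero to $V(G)$. The \emph{anchor} of a vertex of $X$ is the vertex itself, and the anchor of any other vertex is an arbitrary end of its path.

Suppose first that no Hamming ball of radius $k/4$ contains the anchors of at least half of the vertices of $H$. Choose two vertices of $H$ independently and uniformly. Let $p_i$ be the probability that their anchors differ in coordinate $i$ and neither vertex is inside a path of direction $i$. The average of $p_i$ is at least $1/8-2/k\ge 1/10$, so $p_i\ge 1/20$ for at least $k/20$ directions. For such a direction, deleting one internal vertex from each of its paths leaves no component with more than $\sqrt{19/20}\,|V(H)|\le(1-\eta)|V(H)|$ vertices of $H$. This gives at least $k\ell/20$ disjoint sets that $\eta$-split $H$. The cheapest of them costs at most $20n^{1/d}/(k\ell)=O(1)$.

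Suppose now that $U$ is such a Hamming ball. The concentric ball $U'$ of radius $k/4+1$ has at most $2^{0.9k}$ elements. Delete the cheapest internal vertex from every path with an end in $U'$. By H\"older's inequality, this costs at most $(2^{0.9k}k\ell)^{1/d}/\ell=O(1)$. Every remaining vertex anchored in $U$ now lies in a component that is a tree. Hence, if a component of what is left of $H$ has more than $|V(H)|/2$ vertices, then it is a tree. Deleting its centroid, at cost at most $1$, completes a set that $\eta$-splits $H$.
\end{proof}

\end{document}
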